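\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title[Rotations and characters that depend only on length]
{Rotating compositions and the characters of $S_n$ that depend only on length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Miller's classification of the characters of $S_n$ that depend only on
  the number of cycles is given a short proof by rotating compositions.
\end{abstract}
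\maketitle
\thispagestyle{empty}

\section{Introduction}
The length $\ell(\pi)$ of a permutation $\pi\in S_n$ is its number of
cycles, and $\CF_\ell(S_n)$ is the space of complex functions on $S_n$
that depend only on~$\ell$. For $0\leq k\leq n-1$, adding the characters
of the skew Specht modules of all ribbon shapes with $n$ boxes and $k+1$
rows gives the Foulkes character $\phi_k$. These characters were
introduced in \cite{F} and studied further in \cite{DF,GGK,KT,M1,M2}.
Two known properties make them the natural coordinates for our problem:
\begin{enumerate}[\it a)\ ]
\item
  The sequence $\phi_0,\phi_1,\ldots,\phi_{n-1}$ is a basis of
  $\CF_\ell(S_n)$.
\item
  The multiplicities of the irreducible characters in $\sum r_k\phi_k$
  are all non-negative exactly when the $r_k$ are all non-negative.
\end{enumerate}
What they leave undecided is when the multiplicities are integers. The
$r_k$ themselves need not be: the irreducible character of $S_3$ of
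degree $2$ is $\frac12\phi_1$.

Miller settled the question in the main theorem of \cite{M3}. To state
it, put
\[\NN=\{0,1,2,\ldots\},\qquad \{t\}=t-\lfloor t\rfloor,\qquad
  d_k=\frac{k}{\gcd(n,k)}.\]
We count the zero function as a character, and we take $\binom{u}{v}$ to
be $0$ unless $0\leq v\leq u$.

\begin{theorem}[{\cite[Thm.\ 1.2]{M3}}]\label{main}
  For $a=(a_0,a_1,\ldots,a_{n-1})\in\NN^n$, set
  \[\theta_a=\sum_{k=0}^{n-1}\tilde a_k\phi_k,\qquad
    \tilde a_k=\left\lfloor\frac{a_k}{d_{k+1}}\right\rfloor
    +\left\{\sum_{j=0}^{n-1}\binom{n-k-1}{j-k}\frac{a_j}{d_{j+1}}\right\}.\]
  Then $a\mapsto\theta_a$ is a bijection from $\NN^n$ onto the set of
  characters of $S_n$ that depend only on $\ell$.
\end{theorem}

Our purpose is to give a simpler proof. It has three steps: a count of
rotation orbits, which produces the numbers $d_k$; a count of subsets,
which produces the binomial coefficients; and a bijection of $\RR^n$,
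which produces the integer and fractional parts. The only results assumed
are three textbook facts about characters of $S_n$, stated in
\S\ref{standard}. In particular, \textit{a)} and \textit{b)} are proved
along the way.

The plan of expanding a second basis $\psi_0,\psi_1,\ldots,\psi_{n-1}$ in
Young permutation characters, and finding the gcd of the coefficients, is
Miller's. The description of the $\psi_j$ as permutation characters,
their expansion in Foulkes characters, and the proof of \textit{b)} by
hook shapes are already in the work of Gnedin, Gorin, and Kerov
\cite[\S\S2--3]{GGK}; see also \cite{KT,M1}. The gcd was found by Miller
\cite[Prop.\ 2.1]{M3} and also by O'Sullivan \cite[Thm.\ 4.1]{OS}. Each of
them proves one divisibility by multinomial identities and the other
prime by prime, using Kummer's theorem or Legendre's formula.

Here one group action gives both divisibilities, and no primes appear.
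We also have no need for the basis of powers $(j+1)^\ell$, the
hook-content formula, the binomial inversions, the extension of lattice
bases, or the analysis of a fundamental domain, all of which enter the
proof in \cite{M3}. The other three theorems in the introduction of that
paper then take a few lines each.

\begin{theorem}[{\cite[Thm.\ 1.3]{M3}}]\label{count}
  Exactly $n!/\prod_{k=1}^n\gcd(n,k)$ characters of $S_n$ have the form
  $\sum r_k\phi_k$ with every $r_k$ in $[0,1)$.
\end{theorem}

\begin{theorem}[{\cite[Thm.\ 1.4]{M3}}]\label{denominator}
  The least common denominator of the Foulkes coordinates of all the
  characters in $\CF_\ell(S_n)$ is $\lcm(1,2,\ldots,n)/n$.
\end{theorem}

\begin{theorem}[{\cite[Thm.\ 1.1]{M3}}]\label{not free}
  For $n>3$, the additive monoid of characters in $\CF_\ell(S_n)$ cannot
  be generated by $n$ elements.
\end{theorem}

\section{Combinatorial preliminaries}
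A composition of $n$ is a sequence of positive integers with sum $n$. For
a partition $\lambda$ of $n$, let $\M(\lambda)$ be the number of
compositions obtained by rearranging its parts.

The first half of the next proof is the classical necklace argument, best
known from Fermat's little theorem \cite{Go}. The point is that the same
argument gives the converse. The partitions on which we test it are those
used in \cite[\S4]{OS}.

\begin{proposition}\label{rotation}
  Let $1\leq k\leq n$ and $c\in\CC$. Then $c\,\M(\lambda)\in\ZZ$ for
  every partition $\lambda$ of $n$ with $k$ parts if and only if
  $c\,d_k\in\ZZ$.
\end{proposition}

\begin{proof}
  Put $g=\gcd(n,k)$, and let $\ZZ/k\ZZ$ act on the rearrangements of
  $\lambda$ by rotation. A rearrangement whose stabilizer has order $v$
  is a single block repeated $v$ times, so $v$ divides both $k$ and $n$.
  The size $k/v$ of its orbit is therefore a multiple of $k/g=d_k$. Hence
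  $d_k$ divides $\M(\lambda)$, which proves the ``if'' part.

  Now suppose that every $c\,\M(\lambda)$ is an integer. Since
  $\M(1^n)=1=d_n$, we may assume $k<n$. We show by induction on $u$ that
  \[c\,k/u\in\ZZ\quad\text{for each positive divisor $u$ of $g$};\]
  the case $u=g$ is what we want. Let $\lambda$ have $u$ large parts,
  equal to $1+(n-k)/u$, and $k-u$ parts equal to $1$. If a rearrangement
  is a block repeated $v$ times, then the $v$ blocks share the large
  parts equally, so $v$ divides $u$. The stabilizer has order $u$ exactly
  when the large parts are evenly spaced, and these rearrangements form
  one orbit. So
  \[\M(\lambda)=\frac ku+
    \Bigl(\text{a sum of terms $\frac kv$ with $v\mid u$ and $v<u$}\Bigr).\]
  Multiply by $c$. The left side becomes an integer by hypothesis, and
  the sum in parentheses, which is empty if $u=1$, becomes an integer by
  induction. Thus $c\,k/u\in\ZZ$.
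\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{}\label{standard}
For a composition $\alpha=(\alpha_1,\ldots,\alpha_m)$ of $n$, let
$\rho_\alpha$ be the character of the ribbon with row lengths
$\alpha_1,\ldots,\alpha_m$ from bottom to top, so that $\phi_{m-1}$ is
the sum of the $\rho_\alpha$ over compositions with $m$ parts. Let
$\eta_\alpha$ be the permutation character of $S_n$ on the maps
$f:\{1,\ldots,n\}\to\{1,\ldots,m\}$ with $|f^{-1}(i)|=\alpha_i$ for all
$i$. It is unchanged by rearranging $\alpha$. Taking partial sums,
\[S(\alpha)=\{\alpha_1,\ \alpha_1+\alpha_2,\ \ldots,\
  \alpha_1+\cdots+\alpha_{m-1}\},\]
matches the compositions with $m$ parts with the $(m-1)$-element subsets
of $\{1,\ldots,n-1\}$.

For $\lambda\vdash n$, write $\chi_\lambda$ for the irreducible character
and $\SYT(\lambda)$ for the set of standard Young tableaux of shape
$\lambda$. The descent set $\Des(T)$ of a standard tableau consists of
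the entries $i$ for which $i+1$ lies in a lower row than $i$. We use the
following facts, the second being Young's rule and the third its
counterpart for ribbons; see \cite[\S\S7.18, 7.19, 7.23]{St} and
\cite{Ge}.
\begin{enumerate}[(i)]
\item
  The $\eta_\lambda$ with $\lambda\vdash n$ are linearly independent over
  $\CC$, and their integer span is the group of virtual characters of
  $S_n$.
\item
  $\langle\eta_\alpha,\chi_\lambda\rangle
  =\#\{T\in\SYT(\lambda)\mid \Des(T)\subseteq S(\alpha)\}$.
\item
  $\langle\rho_\alpha,\chi_\lambda\rangle
  =\#\{T\in\SYT(\lambda)\mid \Des(T)=S(\alpha)\}$.
\end{enumerate}
By (iii), $\langle\phi_k,\chi_\lambda\rangle$ counts the tableaux in
$\SYT(\lambda)$ that have $k$ descents.

\subsection{}
For $0\leq j\leq n-1$, let $\psi_j$ be the permutation character of $S_n$
on the surjections $\{1,\ldots,n\}\to\{1,\ldots,j+1\}$. Sorting the
surjections by the sizes of their fibers gives
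\begin{equation}\label{psi eta}
  \psi_j=\sum_{\alpha}\eta_\alpha=\sum_{\lambda}\M(\lambda)\,\eta_\lambda,
\end{equation}
where $\alpha$ and $\lambda$ range over the compositions and the
partitions of $n$ with $j+1$ parts.

\begin{lemma}\label{bases}
  The $\psi_j$ and the $\phi_k$ are two bases of $\CF_\ell(S_n)$, related
  by
  \begin{equation}\label{psi phi}
    \psi_j=\sum_{k=0}^{n-1}B_{kj}\phi_k,\qquad
    B_{kj}=\binom{n-k-1}{j-k}.
  \end{equation}
  The matrix $B$ is unitriangular, and hence lies in $\mathrm{GL}_n(\ZZ)$.
\end{lemma}

\begin{proof}
  A surjection is fixed by $\pi$ exactly when it is constant on each
  cycle, so $\psi_j$ depends only on $\ell$. The $\psi_j$ are independent
  by (i) and \eqref{psi eta}, so they form a basis of the $n$-dimensional
  space $\CF_\ell(S_n)$.

  By (ii), $\langle\psi_j,\chi_\lambda\rangle$ counts each
  $T\in\SYT(\lambda)$ once for every $j$-element subset of
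  $\{1,\ldots,n-1\}$ that contains $\Des(T)$. If $T$ has $k$ descents,
  there are $B_{kj}$ such subsets. This proves \eqref{psi phi}. Finally,
  $B_{kk}=1$ and $B_{kj}=0$ for $k>j$, so the $\phi_k$ are also a basis.
\end{proof}

One basis detects positivity and the other detects integrality.

\begin{proposition}\label{criterion}
  A function $\theta=\sum r_k\phi_k=\sum c_k\psi_k$ is a character if and
  only if
  \[r_k\geq 0\quad\text{and}\quad d_{k+1}c_k\in\ZZ
    \qquad\text{for } 0\leq k\leq n-1.\]
\end{proposition}

\begin{proof}
  By \eqref{psi eta}, the coefficient of $\eta_\lambda$ in $\theta$ is
  $c_k\M(\lambda)$, where $k+1$ is the number of parts of $\lambda$. So
  by (i) and Proposition \ref{rotation}, the multiplicities
  $\langle\theta,\chi_\lambda\rangle$ are all integers if and only if the
  $d_{k+1}c_k$ are all integers.

  If the $r_k$ are non-negative, so are the multiplicities. Conversely,
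  each of the $\binom{n-1}{k}$ standard tableaux of hook shape
  $(n-k,1^k)$ has exactly $k$ descents, so the multiplicity of
  $\chi_{(n-k,1^k)}$ in $\theta$ is $\binom{n-1}{k}r_k$.
\end{proof}

\subsection{}
It remains to list the solutions of these conditions. Integer and
fractional parts of vectors are taken coordinatewise.

\begin{proof}[Proof of Theorem \ref{main}]
  A point of $\RR^n$ amounts to a free choice of its integer part in
  $\ZZ^n$ and its class in $\RR^n/\ZZ^n$. The map
  \[x\longmapsto r=\lfloor x\rfloor+\{Bx\}\]
  keeps the first and multiplies the second by $B\in\mathrm{GL}_n(\ZZ)$,
  so it is a bijection of $\RR^n$. By \eqref{psi phi}, the function
  $\theta=\sum r_k\phi_k$ has coordinates $c=B^{-1}r$ in the basis of
  $\psi_k$'s, and therefore
  \begin{equation}\label{floors}
    \lfloor r\rfloor=\lfloor x\rfloor,\qquad c\equiv x\pmod{\ZZ^n}.
  \end{equation}
  Thus $r_k\geq 0$ if and only if $x_k\geq 0$, and $d_{k+1}c_k\in\ZZ$ if
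  and only if $d_{k+1}x_k\in\ZZ$. By Proposition \ref{criterion}, every
  character in $\CF_\ell(S_n)$ has real Foulkes coordinates, so it comes
  from a unique $x$, and the $x$ that give characters are exactly those
  with $x_k=a_k/d_{k+1}$ for some $a\in\NN^n$. For this $x$ we have
  $r_k=\tilde a_k$, that is, $\theta=\theta_a$.
\end{proof}

The proof also supplies the inverse bijection: by \eqref{floors}, the
character $\sum r_k\phi_k=\sum c_k\psi_k$ is $\theta_a$ with
$a_k=d_{k+1}\bigl(\lfloor r_k\rfloor+\{c_k\}\bigr)$.

\section{Proofs of Theorems \ref{count}--\ref{not free}}
We keep the notation $r$, $c$, $x$ for the three vectors attached to
$\theta_a$ above.

\begin{proof}[Proof of Theorem \ref{count}]
  By \eqref{floors}, $\lfloor r\rfloor=0$ exactly when $a_k<d_{k+1}$ for
  all $k$. There are $d_1d_2\cdots d_n$ such $a\in\NN^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{denominator}]
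  Let $m$ be a positive integer. Since $B\in\mathrm{GL}_n(\ZZ)$ and
  $r\equiv Bx\pmod{\ZZ^n}$, the vector $mr$ is integral exactly when $mx$
  is. This holds for all $a$ if and only if $d_k\mid m$ for
  $1\leq k\leq n$. But $d_k\mid m$ is equivalent to $k\mid mn$, so the
  condition is $\lcm(1,2,\ldots,n)\mid mn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{not free}]
  Suppose that $n>3$ and that $n$ characters generate the monoid. Their
  Foulkes coordinates are non-negative and each $\phi_k$ is a sum of
  generators, so each $\phi_k$ has a positive multiple among them. This
  accounts for all $n$ generators. Hence, whenever $\sum r_k\phi_k$ is a
  character, so is each summand $r_k\phi_k$.

  As $d_{n-1}=n-1$, Proposition \ref{criterion} shows that
  \[\frac{\psi_{n-2}}{n-1}=\sum_{k=0}^{n-1}\frac{n-k-1}{n-1}\,\phi_k\]
  is a character. Then so is $\frac{n-2}{n-1}\phi_1$, whose
  $\psi_1$-coordinate is $\frac{n-2}{n-1}$ because $B$ is unitriangular.
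  By Proposition \ref{criterion} again, $n-1$ divides $d_2(n-2)$, and
  hence divides $d_2\leq 2$. This contradicts $n>3$.
\end{proof}

\end{document}
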